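\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{mainthm1}{Theorem 1}
\newtheorem*{mainthm2}{Theorem 2}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}

\title[Three planar ends in $\mathbb{R}^4$]{Minimal surfaces in $\mathbb{R}^4$ with three planar ends:\\ A short proof of nonexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider complete minimal surfaces of finite total curvature in $\R^4$ whose three ends are planar and parallel to the asymptotic planes and the center plane of the Lagrangian catenoid. Lee and Yeon proved that an embedded surface of this kind with genus $g\geq2$ has fewer than $4(g+1)$ symmetries. We give a short proof, in which the Weierstrass data are found by counting the zeros of a single $1$-form. The proof applies to immersed surfaces as well.
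\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Hoffman and Meeks \cite{HM} showed that a complete embedded minimal surface in $\R^3$ with finite total curvature, genus $g$, three ends, and at least $4(g+1)$ symmetries is a Costa--Hoffman--Meeks surface. For large $g$, these surfaces resemble a catenoid cut by a plane along its waist \cite{HMlim}. The catenoid has relatives in higher codimension, which appear in the classification of Hoffman and Osserman \cite[Proposition 6.6]{HO}, and one may ask which of them give rise to similar families.

Lee and Yeon found such families in $\R^5$ \cite{LY3}. In $\R^4$, the model is the Lagrangian catenoid together with its center plane, that is, the plane of its waist circle. For this model they classified the genus-one surfaces with at least $8$ symmetries \cite{LY1}, and then showed that these have no counterpart in higher genus.

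\begin{mainthm1}[Theorem 6.1 in \cite{LY2}]
Let $S\subset\R^4$ be a complete, oriented, embedded minimal surface of genus $g\geq2$ and finite total curvature. Assume that $S$ has three embedded planar ends, parallel to the two asymptotic planes and the center plane of the Lagrangian catenoid. Then fewer than $4(g+1)$ rigid motions of $\R^4$ preserve $S$.
\end{mainthm1}

The proof in \cite{LY2} follows the method of \cite{HM}. It first determines the possible underlying Riemann surfaces, which are four cyclic covers of the sphere. On each of them, it writes the Weierstrass data with undetermined coefficients in a basis of differentials. Two cases are then excluded by conformality, one by periods, and one by a self-intersection formula that uses embeddedness.

In this paper, we give a proof that needs no classification of coverings, no bases of differentials, and no intersection theory. It yields slightly more.

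\begin{mainthm2}[Theorem \ref{main}]
Let $S$ be as in Theorem 1, but only immersed. Then at most $2g+1$ orientation-preserving isometries of $S$ are induced by rigid motions of $\R^4$.
\end{mainthm2}

The main observation is local. The orientation-preserving symmetries fix the end parallel to the center plane. If there are $N$ of them, then conformality forces one of the Weierstrass forms to vanish to order at least $N$ at this end. That form has at most $2g+2$ zeros. So if $N\geq2g+2$, we know its divisor exactly, and all the data follow from this.

The rest of the proof uses two ideas from earlier work. Applying the Riemann--Hurwitz formula to the quotient by a rotation goes back to \cite{HM}. The final conflict of signs is the one found in \cite[Section 6.4]{LY2}, and so is the correction by an exact form, which is attributed there to \cite{HM}. Here we obtain both signs from two functions that vanish at the endpoints of one arc, so that no homology basis or contour deformation is required. We use no result of \cite{LY1} or \cite{LY2}.

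Section \ref{pre} fixes coordinates and recalls the standard description of planar ends. Section \ref{sym} puts the symmetries in diagonal form. Section \ref{RH} contains the count of zeros, and Section \ref{non} proves the two theorems.

\section{Preliminaries}\label{pre}
\subsection{Lagrangian catenoid and the three planes}
The Lagrangian catenoid is the surface $\{\xi\eta=1\}$ in $\R^4=\C^2$. Its asymptotic planes are $Q_1=\{\eta=0\}$ and $Q_3=\{\xi=0\}$, and its center plane is $Q_2=\{\eta=\bar\xi\}$. We make the isometric change of coordinates
\begin{align*}
u=\frac{\xi+\bar\eta}{\sqrt2},\quad v=\frac{\xi-\bar\eta}{\sqrt2},
\end{align*}
and from now on identify $\R^4$ with $\C^2$ through $(u,v)$. All three planes become complex lines:
\begin{align*}
Q_j=\C e_j,\quad\text{where}\quad e_1=(1,1),\quad e_2=(1,0),\quad e_3=(1,-1).
\end{align*}
Note that $Q_1\perp Q_3$, while $Q_2$ is orthogonal to neither.

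\subsection{Weierstrass data for embedded planar ends}
Let $S$ be a complete, connected, oriented, immersed minimal surface in $\R^4$ with finite total curvature, genus $g$, and three ends. By the theorem of Chern and Osserman \cite{CO}, it is given by a conformal harmonic immersion
\begin{align*}
X=(u,v):\Sigma\setminus\{q_1,q_2,q_3\}\to\C^2,
\end{align*}
where $\Sigma$ is a closed Riemann surface of genus $g$, and the \textbf{Weierstrass data} $\partial u$, $\partial\bar u$, $\partial v$, $\partial\bar v$ are meromorphic $1$-forms on $\Sigma$. Conformality means that
\begin{align}\label{conf}
\partial u\,\partial\bar u+\partial v\,\partial\bar v=0.
\end{align}

An \textbf{embedded planar end} is an end that is asymptotic to a plane and is a graph over it, without logarithmic growth. Equivalently, the Weierstrass data, taken as a vector, have a pole of order exactly two and no residue there \cite[Proposition 2.1]{L}. We assume that each $q_j$ is such an end, parallel to $Q_j$.

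In a coordinate $t$ centered at $q_j$, we then have $X=L(1/t)+Y$, where $Y$ is harmonic across $t=0$ and $L:\C\to Q_j$ is real linear and nonzero. The leading term of \eqref{conf} shows that $L$ is conformal, so it is complex linear or antilinear. After multiplying $t$ by a constant, we get
\begin{align}\label{ends}
X=\frac{e_j}{t}+Y\quad\text{or}\quad X=\frac{e_j}{\bar t}+Y.
\end{align}
We call the end \textbf{positive} in the first case and \textbf{negative} in the second. Reversing the orientation of $S$ exchanges the two cases, so \emph{we assume that $q_2$ is negative}. By \eqref{ends}, the poles of the data are as follows, and all of them are double:
\begin{itemize}
\item $\partial u$ has its poles at the positive ends, and $\partial\bar u$ at the negative ends;
\item the same holds for $\partial v$ and $\partial\bar v$, except that both are holomorphic at $q_2$.
\end{itemize}
Beyond this, we need only basic facts on closed Riemann surfaces, for which we refer to \cite{M}.

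\section{Symmetry Group}\label{sym}
Assume from now on that $g\geq2$. Let $\mathcal G$ be the group of biholomorphisms $\mu$ of $\Sigma$ that permute the ends and satisfy $X\circ\mu=R\circ X$ for some rigid motion $R$ of $\R^4$. The linear part of $R$ may be any element of $O(4)$. Since $g\geq2$, the group $\mathcal G$ is finite. Put
\begin{align*}
N=|\mathcal G|,\quad \zeta=e^{2\pi i/N}.
\end{align*}

\begin{lemma}\label{diag}
Suppose that $N\geq3$. Then $\mathcal G$ is generated by an element $\kappa$ that fixes $q_2$ and acts as $t\mapsto\zeta t$ in a coordinate centered there. After a translation of $\R^4$,
\begin{align}\label{equiv}
u\circ\kappa=\zeta u,\quad v\circ\kappa=\epsilon\zeta v\quad\text{for some }\epsilon\in\{1,-1\}.
\end{align}
\end{lemma}
\begin{proof}
Let $X\circ\mu=R\circ X$, and let $A$ be the linear part of $R$. By \eqref{ends}, $A$ permutes the planes $Q_j$ in the same way as $\mu$ permutes the ends. It preserves the only orthogonal pair $\{Q_1,Q_3\}$, so $\mu(q_2)=q_2$. A finite group of biholomorphisms with a common fixed point acts faithfully by rotations in a suitable coordinate at that point. This gives $\kappa$ and $t$.

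Now take $\mu=\kappa$. Since $q_2$ is negative and $1/\overline{\zeta t}=\zeta/\bar t$, the map $A$ is multiplication by $\zeta$ on $Q_2$. It also preserves $Q_2^\perp$, so $A(u,v)=(\zeta u,Bv)$ with $B\in O(2)$. As $AQ_1$ is $Q_1$ or $Q_3$, we have $Bv=\pm\zeta v$. Finally, $\zeta\neq\pm1$, so $A-I$ is invertible. Hence $R$ has a fixed point, which we move to the origin.
\end{proof}

\section{Structure of the Underlying Riemann Surface}\label{RH}
In this section we suppose that $N\geq2g+2$, and we write $m=g+1$.

\subsection{Counting zeros}
\begin{lemma}\label{nonzero}
The form $\partial u$ does not vanish identically.
\end{lemma}
\begin{proof}
Otherwise all ends are negative. Then $\partial\bar v\not\equiv0$, and \eqref{conf} gives $\partial v\equiv0$. Thus $[1:\bar u:\bar v]$ is a holomorphic map $\Sigma\to\mathbb P^2$. It pulls the line at infinity back to the divisor $q_1+q_2+q_3$, and it sends these three points to distinct points. It is therefore birational onto a plane cubic, which forces $g\leq1$.
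\end{proof}

\begin{prop}\label{count}
We have $N=2m$, the ends $q_1$ and $q_3$ are positive, and the divisor of $\partial u$ is
\begin{align}\label{divu}
(\partial u)=2m\,q_2-2q_1-2q_3.
\end{align}
\end{prop}
\begin{proof}
The quadratic differential $\partial v\,\partial\bar v$ is holomorphic at $q_2$, and it is $\kappa$-invariant by \eqref{equiv}. Its expansion at $q_2$ can thus contain $t^n\,dt^2$ only if $n\geq0$ and $N$ divides $n+2$. So it vanishes there to order at least $N-2$. Since $\partial\bar u$ has a double pole at $q_2$, equation \eqref{conf} yields $\ord_{q_2}\partial u\geq N$.

The only possible poles of $\partial u$ are double poles at $q_1$ and $q_3$. By Lemma \ref{nonzero}, we may take the degree of its divisor:
\begin{align*}
2g-2=\deg(\partial u)\geq N-4\geq2g-2.
\end{align*}
Equality holds throughout, which gives all three assertions.
\end{proof}

\subsection{The Gauss map as a cyclic covering}
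Since $q_1$ and $q_3$ are positive, $\partial\bar v$ is holomorphic on all of $\Sigma$. It is nonzero by \eqref{conf}, because $\partial u\,\partial\bar u\not\equiv0$. We can therefore define
\begin{align}\label{gauss}
z:=\frac{\partial v}{\partial u}=-\frac{\partial\bar u}{\partial\bar v},
\end{align}
which is one of the two components of the generalized Gauss map. Put $\tau=\kappa^2$ and $\rho=\zeta^2\neq1$. Then $\tau$ has order $m$, fixes each end, and satisfies
\begin{align}\label{tau}
u\circ\tau=\rho u,\quad v\circ\tau=\rho v.
\end{align}

\begin{prop}\label{cover}
The function $z$ has degree $m$ and is the quotient map of $\Sigma$ by $\langle\tau\rangle$. It is totally ramified at the ends and at one further point $q_0$, and is unramified elsewhere. Moreover,
\begin{align*}
z(q_0)=0,\quad z(q_1)=1,\quad z(q_2)=\infty,\quad z(q_3)=-1.
\end{align*}
\end{prop}
\begin{proof}
Consider the first expression in \eqref{gauss}. By \eqref{divu}, $z$ has no pole outside $q_2$. By \eqref{ends}, $z(q_1)=1$ and $z(q_3)=-1$. By \eqref{equiv}, $z\circ\kappa=\epsilon z$.

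The second expression shows that $z$ has a pole at $q_2$ of order
\begin{align*}
k=2+\ord_{q_2}\partial\bar v,\quad\text{where}\quad 2\leq k\leq 2g<2m.
\end{align*}
The leading term of $z\circ\kappa=\epsilon z$ at $q_2$ gives $\zeta^{-k}=\epsilon$. As $\zeta=e^{\pi i/m}$, we conclude that $k=m$ and $\epsilon=-1$. So $z$ is a $\tau$-invariant function of degree $m$, and hence is the quotient map.

By the Riemann--Hurwitz formula, the total ramification of $z$ is $2g-2+2m=4(m-1)$. The ends are fixed by $\tau$ and account for $3(m-1)$, which leaves $m-1$. A ramified fiber is a non-free orbit, so it has at most $m/2$ points and contributes at least $m/2$. There is thus exactly one more ramified fiber, and it is a single point $q_0$. By uniqueness $\kappa(q_0)=q_0$. Hence the finite value $z(q_0)$ equals $-z(q_0)$, and is zero.
\end{proof}

\section{Nonexistence for Genus $g\geq2$}\label{non}
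We can now prove Theorem 2, which we restate in the notation above.
\begin{thm}\label{main}
If $g\geq2$, then $|\mathcal G|\leq2g+1$.
\end{thm}
Suppose instead that $N\geq2g+2$, so that Section \ref{RH} applies. We express the Weierstrass data in terms of a constant $c$, and then show that $c$ is both positive and negative.

\subsection{Explicit Weierstrass data}
Set
\begin{align*}
\omega:=\frac{dz}{z^2-1},\quad h:=\frac{\partial v}{\omega}=\frac{z\,\partial u}{\omega}.
\end{align*}
The form $\omega$ is $\tau$-invariant, so $h\circ\tau=\rho h$. Proposition \ref{cover} and \eqref{divu} give the divisors
\begin{align*}
(z)=m(q_0-q_2),\quad (\omega)=(m-1)(q_0+q_2)-q_1-q_3,\quad (h)=q_0+q_2-q_1-q_3.
\end{align*}
In particular, $h^m$ and $z/(z^2-1)$ have the same divisor. So there is a constant $C\neq0$ with
\begin{align}\label{hm}
h^m=\frac{Cz}{z^2-1},\quad\text{and hence}\quad m\,dh=-\Big(z+\frac1z\Big)h\omega.
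\end{align}

\begin{lemma}\label{data}
There is a constant $c\in\C$ such that
\begin{align*}
\partial u=\frac{h\omega}{z},\quad \partial v=h\omega,\quad \partial\bar u=-\frac{cz\omega}{h},\quad \partial\bar v=\frac{c\,\omega}{h}.
\end{align*}
\end{lemma}
\begin{proof}
The function $c:=h\,\partial\bar v/\omega$ is $\tau$-invariant by \eqref{tau}, so its orders at $q_0$ and $q_2$ are multiples of $m$. Since $\partial\bar v$ is holomorphic, its divisor is at least $(h/\omega)=-(m-2)(q_0+q_2)$. Therefore $c$ has no poles and is constant. The formulas now follow from \eqref{gauss}.
\end{proof}

\begin{rmk}\normalfont
By \eqref{hm}, a constant multiple $w$ of $z/h$ satisfies $w^{g+1}=z^g(z^2-1)$. This is the Costa--Hoffman--Meeks curve, case (3) of \cite[Proposition 5.9]{LY2}. The other three cases of that proposition never arise in our argument.
\end{rmk}

\subsection{Period obstruction}
\begin{proof}[Proof of Theorem \ref{main}]
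Consider the functions
\begin{align*}
f_1:=u-v,\quad f_2:=u+v+mh
\end{align*}
on $\Sigma\setminus\{q_1,q_2,q_3\}$. Using $df=\partial f+\overline{\partial\bar f}$, Lemma \ref{data}, and \eqref{hm}, we find
\begin{align*}
-df_1=\frac{h\,dz}{z(1+z)}-\bar c\,\overline{\left(\frac{dz}{h(1-z)}\right)},\qquad
-df_2=\frac{h\,dz}{1+z}+\bar c\,\overline{\left(\frac{dz}{h(1+z)}\right)}.
\end{align*}
From left to right, the four meromorphic forms here have orders $m-2$, $0$, $m-2$, $m$ at $q_1$. Thus $f_1$ and $f_2$ extend smoothly across $q_1$. Both satisfy $f_j\circ\tau=\rho f_j$ with $\rho\neq1$, so both vanish at the fixed points $q_0$ and $q_1$ of $\tau$.

Lift the segment $0\leq z\leq1$ to an arc in $\Sigma$ from $q_0$ to $q_1$. The integrals of $df_1$ and $df_2$ along this arc are zero. By \eqref{hm}, $h$ has a constant argument $\theta$ on the interior of the arc, so that $h=e^{i\theta}|h|$ and $1/\bar h=e^{i\theta}/|h|$ there. After cancelling $e^{i\theta}$, we obtain
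\begin{align*}
\int_0^1\frac{|h|\,dz}{z(1+z)}=\bar c\int_0^1\frac{dz}{|h|(1-z)},\qquad
\int_0^1\frac{|h|\,dz}{1+z}=-\bar c\int_0^1\frac{dz}{|h|(1+z)}.
\end{align*}
Since $|h|$ is a positive multiple of $\big(z/(1-z^2)\big)^{1/m}$ and $m\geq3$, all four integrals are finite and positive. The first equation gives $c>0$ and the second gives $c<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1]
When $X$ is an embedding, every rigid motion $R$ preserving $S$ induces the isometry $X^{-1}\circ R\circ X$ of $\Sigma\setminus\{q_1,q_2,q_3\}$. This isometry determines $R$, because $Q_1+Q_3=\R^4$ implies that $S$ lies in no affine hyperplane. The motions that preserve the orientation of $S$ form a subgroup of index at most $2$. Their isometries are holomorphic and extend across the punctures to elements of $\mathcal G$. By Theorem \ref{main}, at most $2(2g+1)<4(g+1)$ rigid motions preserve $S$.
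\end{proof}

\begin{thebibliography}{9}

\bibitem{CO} S.-S. Chern and R. Osserman, \emph{Complete minimal surfaces in Euclidean $n$-space}, J. Analyse Math. \textbf{19} (1967), 15--34.

\bibitem{HM} D. Hoffman and W. H. Meeks III, \emph{Embedded minimal surfaces of finite topology}, Ann. of Math. (2) \textbf{131} (1990), 1--34.

\bibitem{HMlim} D. Hoffman and W. H. Meeks III, \emph{Limits of minimal surfaces and Scherk's fifth surface}, Arch. Rational Mech. Anal. \textbf{111} (1990), 181--195.

\bibitem{HO} D. Hoffman and R. Osserman, \emph{The geometry of the generalized Gauss map}, Mem. Amer. Math. Soc. \textbf{28} (1980), no. 236.

\bibitem{L} J. Lee, \emph{Minimal surfaces in $\mathbb{R}^4$ like the Lagrangian catenoid}, J. Geom. Anal. \textbf{31} (2021); arXiv:2101.06836.

\bibitem{LY1} J. Lee and E. Yeon, \emph{Minimal surfaces in $\mathbb{R}^4$ with three planar ends I: Holomorphicity and uniqueness}, arXiv:2504.02282.

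\bibitem{LY2} J. Lee and E. Yeon, \emph{Minimal surfaces in $\mathbb{R}^4$ with three planar ends II: Symmetry and nonexistence}, arXiv:2610.32111.

\bibitem{LY3} J. Lee and E. Yeon, \emph{Embedded minimal surfaces with three ends associated with the Hoffman--Osserman catenoids}, arXiv:2610.34856.

\bibitem{M} R. Miranda, \emph{Algebraic curves and Riemann surfaces}, Graduate Studies in Mathematics, vol. 5, Amer. Math. Soc., Providence, RI, 1995.

\end{thebibliography}

\end{document}
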